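\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Px}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title{The price of positivity in high order approximation schemes of diffusion semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent AMS: 60H35, 65C30, 65C05, 65Y20

\begin{abstract}
Random grids and extrapolation approximate a diffusion semigroup at any order with $O(n)$ evaluations of the coefficients, but they use weights of both signs. We prove that the signs cannot be removed if the error is to be bounded uniformly in the dimension, and we find how much negative weight is needed. The lower bounds hold for all adaptive randomized algorithms, with smooth coefficients and smooth test functions. For It\^o equations, every algorithm with nonnegative weights and $n$ evaluations has a weak error of at least $c/n$, so the Euler scheme is optimal. For the trajectory of an equation with additive noise, the optimal error is of order $n^{-3}$, and a scheme on random grids attains it. In both cases there is a sharp transition. With $\alpha=1$ and $\alpha=3$ respectively, a negative mass $\delta\ll n^{-\alpha}$ brings no gain, while a negative mass $\delta\gg n^{-\alpha}$ divides the error by any power of $n^\alpha\delta$. Finally, even for the terminal value of an equation with additive noise, no algorithm with nonnegative weights has an error $o(n^{-12})$.
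\end{abstract}

\section{Introduction}

Consider the diffusion process
\begin{equation}\label{sde}
dX_t=b(X_t)dt+\sigma(X_t)dW_t,\qquad X_0=0,
\end{equation}
with values in $\R^{d'}$, where $W$ is a $d$-dimensional Brownian motion and the coefficients are smooth. The Euler scheme evaluates $(b,\sigma)$ at $n$ points and returns a random variable whose law approximates that of $X_1$ with a weak error $O(1/n)$. Alfonsi and Bally~\cite{AB} showed that the same building block gives any order $\nu$ at a cost $O(n)$. For suitable random grids $\Pi_i$ and coefficients $c_i$,
\begin{equation}\label{ab}
\E f(X_1)=\sum_i c_i\,\E f(X_1^{\Pi_i})+O(n^{-\nu}).
\end{equation}
Some of the $c_i$ are negative. So \eqref{ab} computes integrals, but it does not produce a sample.

Can one do as well without signs? In a fixed dimension the answer is yes, by cubature on Wiener space~\cite{Ku,LV}, but the known constructions become more expensive as the dimension grows. Since Monte Carlo methods are meant for large dimensions, we ask for a cost and an error that are bounded uniformly in $d$ and $d'$. We show that the answer is then no.

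A simple example shows the mechanism. Let $B=W/\sqrt d$ and $y=\int_0^1B_t\,dB_t^*$. It\^o's formula gives
\[
R:=y+y^*-B_1B_1^*+I/d=0 .
\]
An algorithm that sees the coefficient of $y$ at $n$ points can only produce, in effect, a matrix of rank $n$. If $d=2n+2$, the term $I/d$ cannot be cancelled, and the squared Hilbert--Schmidt norm of $R$ is at least of order $1/n$. Now $|R|^2$ is a nonnegative test function whose derivatives do not grow with $d$. Its expectation should be zero, and only negative weights can bring it back to zero.

To state our results, let $e(n,\delta)$ be the smallest weak error, uniformly in the dimension, of an algorithm that makes $n$ evaluations and returns a random signed measure with mean negative mass at most $\delta$ (Definition~\ref{defalgo}). The case $\delta=0$ contains all samplers and all importance sampling methods. We consider first the terminal value of~\eqref{sde}, for which we put $\alpha=1$, and the trajectory of an equation with constant $\sigma$, for which we put $\alpha=3$. Our first main result, Theorem~\ref{MAIN}, says that in both cases
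\begin{equation}\label{law}
e(n,\delta)\ge cn^{-\alpha}-\delta,\qquad e(n,0)\le Cn^{-\alpha},\qquad
e(n,\delta)\le C_r\,n^{-\alpha}(n^\alpha\delta)^{-r},
\end{equation}
the last bound being valid for every $r$ and $n^{-\alpha}\le\delta\le1$. Thus no sampler has a better order than the Euler scheme. Moreover, high order convergence starts exactly when the negative mass exceeds $n^{-\alpha}$.

One may hope to escape these bounds by using the structure of $\sigma$ and asking only for $X_1$. Our second main result, Theorem~\ref{thM}, shows that arbitrary order is impossible even then. If $\sigma$ is a known constant matrix and only the evaluations of $b$ are counted, then
\begin{equation}\label{law12}
e(n,\delta)\ge cn^{-12}-\delta .
\end{equation}
No identity as simple as the one above is available here. We use a commutation relation between time integrals of the Brownian path, and we show that matrices of low rank cannot satisfy it accurately. For this third problem we do not find the exact order: we only prove that it lies between $3$ and $12$.

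Let us compare these results with earlier work. Signed approximations of any order are given by extrapolation~\cite{TT,Pa} and by random grids~\cite{AB}, which Rey~\cite{Rey} extended to total variation. Among samplers, the schemes of Ninomiya and Victoir~\cite{NV} and of Ninomiya and Ninomiya~\cite{NN} have order two and use the Stratonovich drift. The second order Runge--Kutta methods of R\"o\ss ler~\cite{Ro} and of Busnot Laurent, Debrabant and Kv{\ae}rn{\o}~\cite{BDK} evaluate the columns of $\sigma$ at different points. The bound~\eqref{law} shows that some additional information of this kind is unavoidable. With additive noise, Debrabant~\cite{De} obtains order three for the terminal value. Our lower bounds apply also to samplers with a random cost, such as the exact simulation methods of~\cite{BZ,BJL}.

The lower bounds that we know of are of other kinds. Clark and Cameron~\cite{CC} and Cao, Lu and Wang~\cite{CLW} bound the strong error. Alamo and Sanz-Serna~\cite{AS} prove a weak order barrier within a class of splitting methods. Creutzig et al.~\cite{CDMR} treat the integration of Lipschitz functionals, with weights of any sign. We are not aware of an earlier bound that separates positive from signed algorithms on smooth problems.

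Several of our tools are classical. Hiding a coefficient by a random rotation is standard in oracle complexity~\cite{NY,WS}, and the example above is a high dimensional version of that of~\cite{CC}. The upper bounds use the expansion of Talay and Tubaro~\cite{TT}, the coupling of Pag\`es~\cite{Pa}, evaluation of the drift at random times~\cite{St,KW}, and the jackknife~\cite{Qu}.

Section~\ref{S2} defines the algorithms and gives the lemma common to all the lower bounds, which are proved in Section~\ref{S3}. Section~\ref{S4} gives a generic construction that reduces the negative mass of a signed scheme, and applies it to prove~\eqref{law}. Section~\ref{S5} translates the results into computational costs. Two computations are left to the appendix.

\section{Basic framework}\label{S2}

We write $|\cdot|$ for Hilbert norms. Matrices and operators carry the Hilbert--Schmidt norm, and $(u\otimes v)\varphi=\langle v,\varphi\rangle u$. For a smooth map $g$ between Hilbert spaces we put $\|g\|_k=\sum_{j\le k}\sup_x\|D^jg(x)\|$, with the usual norm of multilinear maps. We fix a sequence $(\Lambda_k)$ and consider all equations and test functions, in all dimensions, such that
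\begin{equation}\tag{$H$}\label{H}
\forall k\in\N,\qquad \|b\|_k+\|\sigma\|_k\le\Lambda_k,\qquad \|f\|_k\le\Lambda_k .
\end{equation}
The upper bounds hold for every $(\Lambda_k)$. The lower bounds hold as soon as $\Lambda_k\ge\Lambda_k^0$ for a universal sequence $\Lambda^0_k\ge1$, determined by the examples of Section~\ref{S3}. The constants $c,C$ and those in $O(\cdot)$ may depend on $(\Lambda_k)$ and on the order parameters. They never depend on $d,d',n$ or $\delta$.

We study three problems, each defined by a target $\Xi$ and by a type of query.
\begin{itemize}
\item[(I)] $\Xi=X_1$, and a query at $y$ returns $b(y)$ and the whole matrix $\sigma(y)$.
\item[(T)] $\sigma$ is constant and known, $\Xi=(X_t)_{t\le1}\in L^2([0,1];\R^{d'})$, and a query at $y$ returns $b(y)$.
\item[(M)] $\sigma$ is constant and known, $\Xi=X_1$, and a query at $y$ returns $b(y)$.
\end{itemize}

\begin{definition}\label{defalgo}
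An algorithm knows the dimensions, draws a random seed and makes at most $n$ queries. Each query point is a measurable function of the seed and of the previous answers. The algorithm then returns a finite signed measure $\mu=\mu^+-\mu^-$ on the space of $\Xi$, with $\E|\mu|(1)<\infty$. It does not see $f$, and its computations are free. Its error is the supremum of $|\E\mu(f)-\E f(\Xi)|$ under~\eqref{H}. We denote by $e_I(n,\delta)$, $e_T(n,\delta)$ and $e_M(n,\delta)$ the infimum of the error over the algorithms with $\E\mu^-(1)\le\delta$ for every equation.
\end{definition}

We write $[y]$ for the Dirac mass at $y$. A sampler is an algorithm with $\mu=[Y]$. For a subspace $V$ of a Euclidean space, let $O_V$ be the map equal to the identity on $V$ and to minus the identity on $V^\perp$.

\begin{lemma}\label{hide}
Let $E$ be a Euclidean space. For each orthogonal map $U$ of $E$, let an equation and a test function $f_U$ with values in $[0,1]$ be given, satisfying~\eqref{H}. Suppose that the dimensions, and $\sigma$ when it is known, do not depend on $U$. Suppose also that the answer to a query at $y$ is a fixed function of $y$ and $Uv(y)$, where the map $v$ does not depend on $U$. Let $\gamma\in(0,1]$ be such that
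\begin{enumerate}
\item[(i)] $\E f_U(\Xi)\le\gamma/8$ for the equation indexed by $U$, for every $U$;
\item[(ii)] $f_U(\xi)+f_{UO_V}(\xi)\ge\gamma$ for all $U$, all $\xi$ and all $V$ spanned by at most $n$ values of $v$.
\end{enumerate}
Then $e(n,\delta)\ge\gamma/4-\delta$.
\end{lemma}

\begin{proof}
Take an algorithm with error $e$, and draw $U$ from the Haar measure, independently of the seed. Let $y_i$ be the query points, $V$ the span of the $v(y_i)$, and $\mathcal G$ the $\sigma$-field generated by the seed and the vectors $Uv(y_i)$. Given $\mathcal G$, the map $U$ is uniform among the orthogonal maps that take the observed values. This follows by induction on the queries, since each $y_i$ is a function of the past. This conditional law is invariant under $U\mapsto UO_V$, and $\mu$ is $\mathcal G$-measurable. So (ii) gives $\E\mu^+(f_U)\ge\frac\gamma2\E\mu^+(1)$.

The test function $1$ gives $\E\mu^+(1)\ge1-e$. With (i), we get
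\[
\gamma/8+e\ge\E\mu(f_U)\ge\gamma(1-e)/2-\delta .
\]
Since $\gamma\le1$, this implies $e\ge\gamma/4-\delta$.
\end{proof}

\begin{remark}\label{random}
The lemma extends to samplers that make at most $n/2$ queries on average. Such a sampler stops within $n$ queries with probability at least $1/2$, and this event is $\mathcal G$-measurable. Hence $\E f_U(Y)\ge\gamma/4$, and the error is at least $\gamma/8$.
\end{remark}

\section{Lower bounds for arbitrary algorithms}\label{S3}

In this section $B=W/\sqrt d$ and $\Omega_0=\{\sup_{t\le1}|B_t|\le3\}$. The martingale $|B_t|^2-t$ has variance $2/d$ at time $1$, so Kolmogorov's inequality gives
\begin{equation}\label{exit}
\Px(\Omega_0^c)\le 1/(32d).
\end{equation}
On any Euclidean space we put $\kappa(x)=\chi_0(|x|^2)x$, where $\chi_0$ is smooth, equal to $1$ on $[0,9]$ and to $0$ on $[16,\infty)$. To a nonnegative polynomial $F$ on a Hilbert space we associate
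\begin{equation}\label{cut}
f(\xi)=1-\chi_1(|\xi|^2)e^{-F(\xi)},
\end{equation}
where $\chi_1$ is smooth with values in $[0,1]$, equal to $1$ on $[0,400]$ and to $0$ on $[441,\infty)$. Then $1-e^{-F}\le f\le1$ everywhere, and $f\le F$ on $\{|\xi|\le20\}$.

All the polynomials below are built from orthogonal maps, operator products, tensor products and inner products. These are multilinear maps of norm at most one. Therefore all our examples satisfy~\eqref{H} for a single sequence $(\Lambda_k^0)$.

\subsection{It\^o equations}

\begin{theorem}\label{thI}
We have $e_I(n,\delta)\ge\frac1{64n}-\delta$, already in noise dimension $d=2n+2$.
\end{theorem}

\begin{proof}
Let $U$ be an orthogonal map of $\R^d$. On $\R^d\times\R^{d\times d}$ consider
\[
dx_t=dB_t,\qquad dy_t=(U\kappa(x_t))\otimes dB_t .
\]
A query only involves $U\kappa(x)$. Put
\[
R_U=U^*y+y^*U-\kappa(x)\otimes\kappa(x)+I/d,\qquad f_U=1-e^{-|R_U|^2}.
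\]
The derivatives of $R_U$ are bounded uniformly in $d$, and so are those of $f_U$. On $\Omega_0$, It\^o's formula gives $R_U(x_1,y_1)=0$. By~\eqref{exit}, condition (i) of Lemma~\ref{hide} holds with $\gamma=1/(4d)$.

Now fix $(x,y)$ and $V$ with $\dim V\le n$. Let $P$ be the orthogonal projection on $(V+\R\kappa(x))^\perp$, whose rank is at least $d/2$. Since $PO_V=-P$, we have
\[
PR_UP+PR_{UO_V}P=2P/d .
\]
So one of $|R_U|^2$ and $|R_{UO_V}|^2$ is at least $|P|^2/d^2\ge1/(2d)$. Since $1-e^{-1/(2d)}\ge\gamma$, condition (ii) holds. Finally $\gamma/4\ge1/(64n)$.
\end{proof}

\subsection{Trajectories with additive noise}

Let $J\varphi(t)=\int_0^t\varphi$ on $L^2[0,1]$. We have $J+J^*=1\otimes1$, the kernel of $JJ^*$ is $s\wedge t$, and the eigenvalues of $J^*J$ are $s_j=((j-\frac12)\pi)^{-2}$, $j\ge1$.

\begin{theorem}\label{thT}
We have $e_T(n,\delta)\ge cn^{-3}-\delta$.
\end{theorem}

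\begin{proof}
On $\R^d\times\R^d$ consider $dx_t=dB_t$ and $dz_t=U\kappa(x_t)dt$. We identify a path $x$ with the operator $\mathbf x:\varphi\mapsto\int_0^1\varphi(t)x_tdt$, which has the same norm. Let $f_U$ be given by~\eqref{cut} with
\[
F_U=|U^*\mathbf z-\mathbf xJ^*|^2+|\mathbf x^*\mathbf x-JJ^*|^2 .
\]
For the solution, the first term vanishes on $\Omega_0$. The second term has expectation $\iint\operatorname{Var}\langle B_s,B_t\rangle\,ds\,dt\le2/d$. Hence $\E f_U(\Xi)\le3/d$.

Fix any pair of paths and $V$ with $\dim V\le n$, and let $P$ be the projection on $V^\perp$. Replacing $U$ by $UO_V$ changes the sign of $PU^*\mathbf z$. So, for one of these two maps,
\[
F\ge|P\mathbf xJ^*|^2+\eta^2,\qquad \eta=|\mathbf x^*\mathbf x-JJ^*| .
\]
Put $s=s_{2n+1}$. In the span of the first $2n+1$ eigenvectors of $J^*J$, choose orthonormal vectors $g_1,\dots,g_n$ with $g_i\perp1$ and $\mathbf xg_i\perp V$. This is possible because these are at most $n+1$ linear constraints. Then $J^*J\ge s\sum g_i\otimes g_i$ and $|J^*g_i|^2=|Jg_i|^2\ge s$. Therefore
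\[
|P\mathbf xJ^*|^2\ge s\sum_i|\mathbf xg_i|^2\ge s\,(ns-\sqrt n\,\eta).
\]
Whether or not $\eta\ge\sqrt n\,s/2$, we get $F\ge ns^2/4\ge cn^{-3}$. Lemma~\ref{hide} applies with $\gamma=c'n^{-3}$ and $d=\lceil24/\gamma\rceil$.
\end{proof}

\subsection{Terminal values with additive noise}

\begin{theorem}\label{thM}
We have $e_M(n,\delta)\ge cn^{-12}-\delta$.
\end{theorem}

The test function can no longer look at the path. We replace the path by a few of its time integrals. For a continuous path $\omega$ in a Hilbert space, put $p_t=\int_0^t\omega_sds$, $q_t=\int_0^t(1-s)\omega_sds$, $p=p_1$, $q=q_1$ and
\begin{equation}\label{obs}
\begin{gathered}
S=\int_0^1\omega_t\otimes\omega_t\,dt,\qquad K=\int_0^1\omega_t\otimes q_t\,dt,\qquad K'=\int_0^1\omega_t\otimes p_t\,dt,\\
M=(p-q)\otimes\omega_1-K' .
\end{gathered}
\end{equation}
When $d$ is large, $\langle B_s,B_t\rangle$ is close to $s\wedge t$. So $B$ looks like the path $\omega_t=\mathbf 1_{[0,t]}$ in $L^2[0,1]$. For this path, Lemma~\ref{helix} in the appendix gives
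\begin{equation}\label{ids}
\begin{gathered}
KS-SK=2S^3-(Sp)\otimes p,\qquad K+K^*=p\otimes p-S^2,\\
Kp=3S^2p-Sp,\qquad MM^*=S^3,\\
|p|^2=\tfrac13,\qquad\langle p,Sp\rangle=\tfrac2{15},\qquad|S|^2=\tfrac16 .
\end{gathered}
\end{equation}
The next lemma is the core of the proof.

\begin{lemma}\label{rank}
Let $p\in\R^d$ and $S,K,M\in\R^{d\times d}$ have norms bounded by a constant $C_0$, with $S$ symmetric of rank at most $n$. If the seven identities~\eqref{ids} hold up to errors of norm at most $\varepsilon$, then $\varepsilon\ge cn^{-6}$, where $c>0$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Put $\bar\lambda=(40n)^2$ and suppose that $\bar\lambda^3\varepsilon\le\theta$, where $\theta\le1/8$ is a small constant. Since $MM^*\ge0$, the eigenvalues of $S$ are at least $-\varepsilon^{1/3}$. So, for $0\le\lambda\le\bar\lambda$, the matrix $G=(I+\lambda S)^{-1}$ satisfies $0<G\le2I$. Put
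\[
m_j(\lambda)=\langle p,S^jGp\rangle,\qquad a_j=\langle p,S^jp\rangle,\qquad y(\lambda)=1-\lambda m_0(\lambda).
\]
Then $m_j+\lambda m_{j+1}=a_j$, $m_2'=-\langle p,S^3G^2p\rangle$ and $|Gp|^2\le2m_0$.

\textbf{Step 1: a Riccati equation for $y$.} We compute $\langle p,(KG-GK)p\rangle$ in two ways. Since $KG-GK=-\lambda G(KS-SK)G$, the first identity in~\eqref{ids} shows that it equals
\[
2\lambda m_2'+\lambda m_1m_0+O(\varepsilon\lambda m_0).
\]
By the second and third identities, it also equals
\[
\langle(K+K^*)p,Gp\rangle-2\langle Kp,Gp\rangle=a_0m_0-7m_2+2m_1+O(\varepsilon).
\]
Therefore
\[
2\lambda m_2'+7m_2=2m_1+m_0^2+O(\varepsilon(1+\lambda m_0)).
\]
Multiply by $\lambda^2$ and eliminate $m_2$ and $m_1$. This gives
\[
2\lambda m_0'+3m_0=3a_0+(2a_0-5a_1)\lambda-2\lambda m_0+\lambda^2m_0^2+O(\varepsilon\lambda^2(1+\lambda m_0)).
\]
We have $3a_0=1+O(\varepsilon)$ and $2a_0-5a_1=O(\varepsilon)$. In terms of $y$, we obtain
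\[
2\lambda y'+y=1-\lambda y^2+O(\theta(2-y)),\qquad 0\le\lambda\le\bar\lambda .
\]
Put $w(r)=r\,y(r^2)$, so that $w(0)=0$. If $\theta$ is small enough, then
\[
|w'-1+w^2|\le1/100\qquad\text{as long as }w\ge0 .
\]
Hence $w$ cannot return to zero, and this inequality holds on $[0,40n]$. It implies $w\le1.01$, and $w'\ge0.18$ whenever $w\le0.9$. We conclude that
\begin{equation}\label{ric}
0.9\le\sqrt\lambda\,y(\lambda)\le1.01\qquad\text{for }25\le\lambda\le\bar\lambda .
\end{equation}

\textbf{Step 2: a trace formula for $y$.} Let $P$ be the projection on the range of $S$. The matrix $PG$ commutes with $S$, so $\tr((KS-SK)PG)=0$. Also $|PG|\le2\sqrt n$. The first identity in~\eqref{ids} then gives
\[
2\tr(S^3G)=m_1+O(\sqrt n\,\varepsilon).
\]
We have $\lambda^2S^3G=\lambda S^2-S+SG$ and $\lambda^2m_1=\lambda a_0-1+y$. Since $2|S|^2-a_0=O(\varepsilon)$, it follows that, for $1\le\lambda\le\bar\lambda$,
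\begin{equation}\label{trace}
y(\lambda)=1-2\tr S+2\tr(SG)+O(\lambda^2\sqrt n\,\varepsilon).
\end{equation}

\textbf{Step 3: contradiction.} The matrix $\lambda SG$ has rank at most $n$ and eigenvalues in $[-1,1]$, so $|\tr(SG)|\le n/\lambda$. Subtract~\eqref{trace} at $\lambda=(40n)^2$ from~\eqref{trace} at $\lambda=(20n)^2$, and use~\eqref{ric}:
\[
\frac{0.9}{20n}-\frac{1.01}{40n}\le\frac2{400n}+\frac2{1600n}+O(\theta n^{-3/2}).
\]
The left side exceeds $0.019/n$, and the first two terms on the right add up to less than $0.007/n$. This is impossible for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thM}]
Let $U$ be an orthogonal map of the space $E$ of symmetric $d\times d$ matrices. The state is $\xi=(\tau,x,p,q,K,K',S,z)$, with $\tau\in\R$, $x,p,q\in\R^d$, $K,K'\in\R^{d\times d}$ and $S,z\in E$. The equation is
\begin{gather*}
d\tau=dt,\qquad dx=dB,\qquad dp=\kappa(x)dt,\qquad dq=(1-\kappa(\tau))\kappa(x)dt,\\
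dK=\kappa(x)\otimes\kappa(q)\,dt,\qquad dK'=\kappa(x)\otimes\kappa(p)\,dt,\\
dS=\kappa(x)\otimes\kappa(x)\,dt,\qquad dz=U(\kappa(x)\otimes\kappa(x))\,dt .
\end{gather*}
The noise is additive, and a query only involves $Uv$ with $v=\kappa(x)\otimes\kappa(x)$. Put $M=(p-q)\otimes x-K'$. Let $F^0(\xi)$ be the sum of the squared norms of the errors in the seven identities~\eqref{ids}. Let $f_U$ be given by~\eqref{cut} with
\[
F_U=F^0+|U^{-1}z-S|^2 .
\]

On $\Omega_0$ the truncations are inactive. The solution at time $1$ then consists of the quantities~\eqref{obs} for $\omega=B$, and it satisfies $z=US$ and $|\xi|\le20$. For any path $\omega$, the quantity $F^0$ computed from~\eqref{obs} is a finite linear combination of time integrals of products $\prod_i\langle\omega_{s_i},\omega_{t_i}\rangle$, with bounded weights. Wick's formula gives, uniformly in the times,
\[
\E\prod_i\langle B_{s_i},B_{t_i}\rangle=\prod_i(s_i\wedge t_i)+O(1/d).
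\]
The main terms add up to the value of $F^0$ for $\omega_t=\mathbf 1_{[0,t]}$, which is zero. With~\eqref{exit}, we get $\E f_U(\Xi)\le C/d$.

Now fix $\xi$ and a space $V$ spanned by at most $n$ values of $v$. Every matrix in $V$ is symmetric of rank at most $n$. If $|\xi|\ge21$, then $f_U(\xi)=1$. Otherwise, let $S_V$ be the orthogonal projection of $S$ on $V$. Replacing $U$ by $UO_V$ changes the sign of the component of $U^{-1}z$ in $V^\perp$. So, for one of these two maps,
\[
F\ge F^0+|S-S_V|^2 .
\]
The quantities $p,S_V,K,M$ are bounded and satisfy~\eqref{ids} up to errors $O(\sqrt F)$. Lemma~\ref{rank} gives $F\ge cn^{-12}$. We conclude by Lemma~\ref{hide}, with $\gamma=c'n^{-12}$ and $d=\lceil8C/\gamma\rceil$.
\end{proof}

\section{High order approximations with a small negative mass}\label{S4}

\subsection{A generic construction}

Suppose that a signed scheme combines points that are close to each other. We can absorb its first order part by moving one point. What remains is of second order, and it can be represented with small weights placed on more distant points.

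\begin{proposition}\label{compress}
Let $\Xi,Y^1,\dots,Y^q$ be random points of a Hilbert space such that $\E|Y^m-\Xi|^p\le C_p\rho^p$ for all $p\ge2$. Let $c_1,\dots,c_q$ be real numbers with sum $1$. For $r\in\N$ and $\delta\in(0,1]$, there is a random signed measure $\mu$, supported on finitely many affine combinations of the $Y^m$, such that $\mu(1)=1$, $\mu^-(1)\le\delta$ and
\[
\Big|\E\mu(f)-\sum_mc_m\E f(Y^m)\Big|\le C\|f\|_{2r+2}\,\rho^2(\rho^2/\delta)^r .
\]
The constant $C$ depends only on $r$, the $c_m$ and the $C_p$.
\end{proposition}

\begin{proof}
Put $\bar Y=\sum c_mY^m$ and $\Delta_m=Y^m-\bar Y$, so that $\sum c_m\Delta_m=0$. Let $k=2r+1$, and let $\ell_0,\dots,\ell_k$ be the Lagrange polynomials for the nodes $0,\dots,k$. For $L\ge1$ define
\begin{equation}\label{mu}
\gamma_j=\ell_j(1/L)-\ell_j(0)-\ell_j'(0)/L,\qquad
\mu=[\bar Y]+\sum_{m,j}c_m\gamma_j\,[\bar Y+jL\Delta_m].
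\end{equation}
We have $\sum\gamma_j=0$ and $\gamma_j=O(L^{-2})$. So $\mu^-(1)\le\delta$ if we take $L^2=C_1/\delta$ with $C_1$ large enough.

The linear form
\[
g\mapsto g(1/L)-g(0)-g'(0)/L-\sum_j\gamma_jg(j)
\]
vanishes on polynomials of degree at most $k$. By Taylor's formula at $0$, it is bounded by $CL^{-2}\sup|g^{(k+1)}|$. Apply it to $g_m(s)=f(\bar Y+sL\Delta_m)$, multiply by $c_m$ and sum over $m$. The terms $g_m'(0)$ cancel, and we get
\[
\Big|\sum_mc_mf(Y^m)-\mu(f)\Big|\le C\|f\|_{k+1}L^{-2}\sum_m(L|\Delta_m|)^{2r+2}.
\]
The result follows by taking expectations.
\end{proof}

From now on, $c_1,\dots,c_q$ are the Richardson weights, defined by
\begin{equation}\label{rich}
\sum_mc_m=1,\qquad\sum_mc_mm^{-i}=0\quad\text{for }1\le i<q .
\end{equation}
For the problem (I), we take $q=\nu$, and $Y^m$ is the Euler scheme with $mn$ steps. All these schemes are driven by the same Brownian motion. Lemma~\ref{euler} in the appendix gives
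\begin{equation}\label{inputI}
\E|Y^m-X_1|^p\le C_pn^{-p/2},\qquad\sum_mc_m\E f(Y^m)=\E f(X_1)+O(n^{-\nu}).
\end{equation}
It remains to find the corresponding schemes for the problem (T).

\subsection{Random grids for additive noise}

Let $\sigma$ be constant. We now put $B=\sigma W$, $h=1/n$ and $I_k=[kh,(k+1)h]$, and we fix an integer $\nu\ge3$. Consider a path $w$ on $I_k=[a,a+h]$, with time average $\bar w$. For $\tau,t\in I_k$ define
\begin{gather*}
\Delta=h^{-\nu}\big(b(\bar w+h^\nu(w_\tau-\bar w))-b(\bar w)\big),\\
H(w,\tau)(t)=(t-a)\big(b(\bar w)-\Delta\big)+h\mathbf 1_{\{\tau\le t\}}\big(b(w_\tau)-b(\bar w)\big).
\end{gather*}
This uses three evaluations of $b$. When $\tau$ is uniform, $H(w,\tau)(t)$ is an almost unbiased estimator of $\int_a^tb(w_s)ds$. The term $\Delta$ removes its leading fluctuation at the end of the step.

Let $m\ge1$. For each $k$ and each $j<\nu$, draw $m$ uniform times in $I_k$, all independent and independent of $B$. Let $\pi_{k,j}$ be their empirical measure. We define $Y=Y^m$ step by step, starting from $Y_0=0$. On $I_k$ we put
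\begin{equation}\label{scheme}
w^0_t=Y_a+B_t-B_a,\qquad w^{j+1}=w^0+\int H(w^j,\tau)\,\pi_{k,j}(d\tau),\qquad Y=w^\nu .
\end{equation}
The cost is at most $3m\nu n$ queries. To compute the query points, one only needs $B$ at the grid times and at the random times, and its average over each step.

We write $\E_B$ for the conditional expectation given $B$, and $\ell$ for the uniform law on the current step. We put $\rho_k=\sqrt h+\sup_{s,t\in I_k}|B_t-B_s|$. By Doob's inequality, $\E\rho_k^p\le C_ph^{p/2}$.

\begin{lemma}\label{strong}
For all $t\le1$ and $p\ge2$, we have
\[
\E|Y_t-X_t|^p\le C_pn^{-3p/2},\qquad\E\sup_{t\le1}|\E_B(Y_t-X_t)|\le Cn^{-3}.
\]
Consequently $|\E f(Y)-\E f(X)|\le C\|f\|_2\,n^{-3}$, and the same bound holds for functions of the terminal value.
\end{lemma}

\begin{proof}
\textbf{Step 1: one step.} Let $w$ have oscillation $O(\rho_k)$ on $I_k$, and put $R(t)=H(w,\tau)(t)-\int_a^tb(w_s)ds$. Taylor's formula at $\bar w$ gives
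\[
b(w_\tau)-b(\bar w)=Db(\bar w)(w_\tau-\bar w)+O(\rho_k^2),\qquad
\Delta=Db(\bar w)(w_\tau-\bar w)+O(h^\nu\rho_k^2).
\]
The linear term has zero mean under $\ell$. Hence
\begin{equation}\label{quad}
\sup_t|R(t)|\le Ch\rho_k,\qquad|R(a+h)|\le Ch\rho_k^2,\qquad
\sup_t\Big|\int R(t)\,\ell(d\tau)\Big|\le Ch^{\nu+1}\rho_k^2 .
\end{equation}
Since $|H|\le Ch(1+\rho_k)$, all the $w^j$ have oscillation $O(\rho_k)$.

Let $u$ be the exact solution on $I_k$ started from $Y_a$, and put $\eta^j=w^j-u$. Then $\sup|\eta^0|\le Ch$, and~\eqref{quad} gives $\sup|\eta^j|\le Ch\rho_k$ for $j\ge1$. Let $\beta_j$ be the supremum over $t$ of the norm of the mean of $\eta^j_t$, given $B$ and the previous steps. Expanding $b$ around $u$, we find
\[
\beta_{j+1}\le Ch\beta_j+Ch\,\|\sup|\eta^j|\,\|_\infty^2+Ch^{\nu+1}\rho_k^2 ,
\]
where $\|\cdot\|_\infty$ is the supremum over the random times. Since $h\le\rho_k^2$ and $\nu\ge3$, the local error $\eta=\eta^\nu$ satisfies
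\begin{equation}\label{local}
\sup|\eta|\le Ch\rho_k,\qquad|\eta_{a+h}|\le Ch\rho_k^2,\qquad\beta_\nu\le Ch^3\rho_k^2 .
\end{equation}

\textbf{Step 2: propagation.} Put $D_k=Y_{kh}-X_{kh}$ and $\Theta=h^2\sum_k\rho_k^4$. Then $\E\Theta^p\le C_ph^{3p}$ and $h^3\sum_k\rho_k^2\le\Theta$. Over one step, the exact flow minus the identity has first and second derivatives $O(h)$ with respect to the starting point. So, for $t\in I_k$,
\begin{equation}\label{prop}
Y_t-X_t=D_k+A_k(t)D_k+O(h\min(|D_k|,|D_k|^2))+\eta_t ,
\end{equation}
where $A_k(t)$ depends only on $B$ and has operator norm $O(h)$.

Split each $\eta_{(k+1)h}$ into its conditional mean and a martingale increment. Gronwall's lemma, Burkholder's inequality in Hilbert spaces and~\eqref{local} give
\[
\big(\E_B\max_k|D_k|^p\big)^{1/p}\le C_p(\Theta^{1/2}+\Theta).
\]
Together with $|Y_t-X_t|\le C|D_k|+Ch\rho_k$, this proves the first estimate. Next we apply $\E_B$ to~\eqref{prop} and use Gronwall's lemma again. We get $\sup_t|\E_B(Y_t-X_t)|\le C(\Theta+\Theta^2)$, which proves the second estimate.

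Finally, $X$ is a function of $B$. Therefore
\[
\E f(Y)-\E f(X)=\E\big[Df(X)\,\E_B(Y-X)\big]+O(\|f\|_2\,\E|Y-X|^2),
\]
and the last claim follows.
\end{proof}

To reach higher orders, we extrapolate in the number $m$ of random times.

\begin{lemma}\label{jack}
Let $q=2\nu+2$, and let $Y^1,\dots,Y^q$ be built on the same $B$. Then
\[
\sum_mc_m\E f(Y^m)=\E f(X)+O(n^{-\nu}).
\]
The same holds for functions of the terminal value.
\end{lemma}

\begin{proof}
Put $\rho=\max_k\rho_k$. Then $\Px(\rho>1)\le\E\rho^q\le Cnh^{q/2}=Cn^{-\nu}$. Since $f$ is bounded, we may fix $B$ with $\rho\le1$. For $s\in[0,\rho]$, let $Y(s)$ be the scheme~\eqref{scheme} in which each $\pi_{k,j}$ is replaced by the probability measure
\[
\pi^s_{k,j}=\ell+(s/\rho)(\pi_{k,j}-\ell).
\]
Then $Y(\rho)=Y^m$. The scheme $Y(0)$ consists of $\nu$ Picard iterations per step, with errors bounded by the last estimate in~\eqref{quad}. Its local error is $O(h^{\nu+1})$, so $\sup_t|Y(0)_t-X_t|\le Ch^\nu$.

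We claim that the derivatives of $s\mapsto Y(s)$ of each order are bounded in the supremum norm. On one step, write $y=Y(s)_a$ and $w^j=y+\rho v^j$. We have
\[
H(y+\rho v,\tau)(t)=(t-a)b(y)+\rho\widetilde H(y,v,\tau)(t).
\]
For bounded $v$, the map $\widetilde H$ and its derivatives in $(y,v)$ are $O(h)$. This is seen by writing each difference of values of $b$ as an integral of $Db$. The iteration becomes
\[
v^{j+1}_t=\frac{B_t-B_a+(t-a)b(y)}\rho+\int\widetilde H(y,v^j,\tau)(t)\,\pi^s_{k,j}(d\tau).
\]
The measure $\pi^s_{k,j}$ is affine in $s$, and its derivative has total variation at most $2/\rho$. Also $h\le\rho$. By induction, $v^j$ is bounded and all its derivatives in $(y,s)$ are $O(h/\rho)$. So all the derivatives of the increment $w^\nu-y$ are $O(h)$. The claim follows from the chain rule and Gronwall's lemma over the $n$ steps.

Taylor's formula in $s$ now gives
\[
f(Y^m)=f(Y(0))+\sum_{1\le i<q}T_i+O(\rho^q).
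\]
Here $T_i$ is a finite sum of integrals against products of $i$ measures $\pi_{k,j}-\ell$, with kernels that do not depend on $m$. Expand these measures as averages of $m$ independent centred terms. A product has zero mean unless each random time in it appears at least twice. So $\E_BT_i$ is $m^{-i}$ times a polynomial in $m$ of degree at most $i/2$. It is thus a polynomial in $1/m$ of degree less than $q$, with no constant term. By~\eqref{rich}, all these terms cancel, and the remainder has expectation $O(n^{-\nu})$.
\end{proof}

\subsection{The optimal error}

\begin{theorem}\label{MAIN}
Let $(e,\alpha)=(e_I,1)$ or $(e,\alpha)=(e_T,3)$. There are constants $c,C,C_r>0$ such that, for all $n\ge1$,
\begin{enumerate}
\item[(i)] $e(n,\delta)\ge cn^{-\alpha}-\delta$ for all $\delta\ge0$;
\item[(ii)] $e(n,0)\le Cn^{-\alpha}$, and this bound is attained by a sampler;
\item[(iii)] $e(n,\delta)\le C_r\,n^{-\alpha}(n^\alpha\delta)^{-r}$ for all $r\in\N$ and $n^{-\alpha}\le\delta\le1$.
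\end{enumerate}
The bounds (ii) and (iii) also hold for $e_M$ with $\alpha=3$.
\end{theorem}

\begin{proof}
Part (i) is given by Theorems~\ref{thI} and~\ref{thT}. Part (ii) follows from~\eqref{inputI} with $\nu=1$, and from Lemma~\ref{strong} with $\nu=3$ and $m=1$.

For (iii), take $\nu=\alpha(r+1)$. We apply Proposition~\ref{compress} with $\rho=n^{-\alpha/2}$, using either~\eqref{inputI} or Lemmas~\ref{strong} and~\ref{jack}. The error is at most
\[
Cn^{-\alpha}(n^\alpha\delta)^{-r}+Cn^{-\nu},
\]
and the second term is bounded by the first because $\delta\le1$.

These algorithms make at most $C'n$ queries. Replacing $n$ by $\lfloor n/C'\rfloor$ only changes the constants, and the bounds are trivial for $n<C'$.
\end{proof}

\section{A complexity analysis}\label{S5}

Let $n(\varepsilon,\delta)$ be the number of evaluations needed to reach an error $\varepsilon$ with negative mass $\delta$, uniformly in the dimension. For the problems (I) and (T), Theorem~\ref{MAIN} gives, for every $\eta>0$, for small $\varepsilon$ and for $0\le\delta\le1$,
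\[
c\,(\varepsilon+\delta)^{-1/\alpha}\le n(\varepsilon,\delta)\le C_\eta\,(\varepsilon+\delta)^{-1/\alpha}(1+\delta/\varepsilon)^\eta .
\]
So the cost is governed by $\varepsilon+\delta$. One sample of accuracy $\varepsilon$ costs $\varepsilon^{-1}$ evaluations for an It\^o equation, and $\varepsilon^{-1/3}$ for a trajectory with additive noise. By Remark~\ref{random}, a random number of evaluations does not reduce these costs. With a fixed negative mass, however small, the cost is $O(\varepsilon^{-\eta})$ for every $\eta>0$.

The estimator~\eqref{mu} satisfies $\mu(f)=f(\bar Y)+O(\delta)$. If $n\to\infty$ and $\delta\to0$, its variance is therefore $\operatorname{Var}f(\Xi)+o(1)$, as for exact simulation.

We end with the limits of these results. The lower bounds use degenerate equations whose dimension grows polynomially with $n$, and the drifts in Theorems~\ref{thT} and~\ref{thM} are not gradients. They say nothing on a fixed dimension as $n\to\infty$. For the problem (M), we have shown that
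\[
cn^{-12}\le e_M(n,0)\le Cn^{-3},
\]
and we do not claim that either exponent is sharp.

\appendix

\section{Technical results}

\begin{lemma}\label{helix}
For $\omega_t=\mathbf 1_{[0,t]}$ in $L^2[0,1]$, the quantities~\eqref{obs} satisfy~\eqref{ids}.
\end{lemma}

\begin{proof}
We have $\langle\omega_t,\varphi\rangle=J\varphi(t)$ and $\int g(t)\omega_tdt=J^*g$. Hence
\[
p(t)=1-t,\qquad S=J^*J,\qquad K\varphi=S((1-t)J\varphi),\qquad M=S(1\otimes1-J)=SJ^* .
\]
The last formula gives $MM^*=S^3$. The function $u=S\varphi$ is the solution of $u''=-\varphi$ with $u'(0)=u(1)=0$. Moreover $u(0)=\langle p,\varphi\rangle$ and $K\varphi=-S((1-t)u')$.

With $\tilde u=S\psi$, an integration by parts gives
\[
\langle K\varphi,\psi\rangle+\langle\varphi,K\psi\rangle=-\int_0^1(1-t)(u\tilde u)'dt=u(0)\tilde u(0)-\langle u,\tilde u\rangle .
\]
This is the formula for $K+K^*$.

Next, put $v=Su$ and $g=(1-t)v'-S((1-t)u')$, so that $(KS-SK)\varphi=-Sg$. We have $g''=2u$, $g(1)=0$ and $g'(0)=-u(0)$. Therefore $g=-2v+u(0)p$. This gives the formula for $KS-SK$, which is a form of the classical virial identity.

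Finally, $Sp=p/2-p^3/6$, where the power is pointwise. So $-(1-t)(Sp)'=3Sp-p$, which gives the formula for $Kp$. We also get $|p|^2=\frac13$ and $\langle p,Sp\rangle=\frac16-\frac1{30}=\frac2{15}$. The kernel of $S$ is $1-s\vee t$, so $|S|^2=\frac16$.
\end{proof}

The following lemma is the expansion of~\cite{TT}. We recall the argument to check that its constants do not depend on the dimension.

\begin{lemma}\label{euler}
Under~\eqref{H}, the Euler scheme $X^n$ satisfies $\E|X_1^n-X_1|^p\le C_pn^{-p/2}$. For each $\nu$, there are numbers $a_j$, independent of $n$, such that
\[
\E f(X_1^n)=\E f(X_1)+\sum_{1\le j<\nu}a_jn^{-j}+O(n^{-\nu}).
\]
\end{lemma}

\begin{proof}
The constants in the Burkholder--Davis--Gundy inequality in Hilbert spaces do not depend on the dimension~\cite{DZ}. With Gronwall's lemma, this inequality gives the strong estimate in the usual way. Applied to the derivatives of the flow in fixed directions, it also gives $\|P_tf\|_k\le C_k\|f\|_k$ for $t\le1$, where $P_t$ is the semigroup of~\eqref{sde}.

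Put $Q_hf(x)=\E f(x+hb(x)+\sqrt h\,\sigma(x)G)$, where $G$ is a standard normal vector. For every matrix $A$ we have $\E|AG|^p\le C_p|A|^p$. So Taylor's formula in $\sqrt h$ gives
\[
\Big\|Q_hf-\sum_{j\le\nu}h^jA_jf\Big\|_0\le Ch^{\nu+1}\|f\|_{2\nu+2},\qquad\|A_jf\|_k\le C\|f\|_{k+2j}.
\]
Here $A_0$ is the identity and $A_1$ is the generator of $P_t$. Put $u_0(t)=P_tf$. For $j\ge1$, define $u_j$ by $u_j(0)=0$ and
\[
\partial_tu_j=A_1u_j+\sum_{i<j}\Big(A_{j+1-i}-\frac{\partial_t^{\,j+1-i}}{(j+1-i)!}\Big)u_i .
\]
By Duhamel's formula and induction, the $u_j$ and their time derivatives are bounded in every norm $\|\cdot\|_k$. By construction, $u^h=\sum_{j<\nu}h^ju_j$ satisfies
\[
\|Q_hu^h(t)-u^h(t+h)\|_0\le Ch^{\nu+1}.
\]
The operator $Q_h$ is a contraction for $\|\cdot\|_0$. Summing over the $n$ steps, with $h=1/n$, we get $Q_h^nf=u^h(1)+O(h^\nu)$.
\end{proof}

\begin{thebibliography}{99}
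\bibitem{AS} A. Alamo and J. M. Sanz-Serna. Word combinatorics for stochastic differential equations: splitting integrators. arXiv:1804.09974.
\bibitem{AB} A. Alfonsi and V. Bally. A generic construction for high order approximation schemes of semigroups using random grids. \emph{Numer. Math.} 148, 2021. arXiv:1905.08548.
\bibitem{BJL} J. Blanchet, J. Jin and H. Liu. Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330.
\bibitem{BZ} J. Blanchet and F. Zhang. Exact simulation for multivariate It\^o diffusions. \emph{Adv. in Appl. Probab.} 52, 2020.
\bibitem{BDK} A. Busnot Laurent, K. Debrabant and A. Kv{\ae}rn{\o}. Derivation of optimal stochastic Runge--Kutta methods with exotic and decorated Butcher series for the weak integration of stochastic dynamics. arXiv:2603.24255.
\bibitem{CLW} Y. Cao, J. Lu and L. Wang. Complexity of randomized algorithms for underdamped Langevin dynamics. \emph{Commun. Math. Sci.} 19, 2021.
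\bibitem{CC} J. M. C. Clark and R. J. Cameron. The maximum rate of convergence of discrete approximations for stochastic differential equations. In \emph{Stochastic Differential Systems}, Springer, 1980.
\bibitem{CDMR} J. Creutzig, S. Dereich, T. M\"uller-Gronbach and K. Ritter. Infinite-dimensional quadrature and approximation of distributions. \emph{Found. Comput. Math.} 9, 2009.
\bibitem{DZ} G. Da Prato and J. Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. Cambridge University Press, second edition, 2014.
\bibitem{De} K. Debrabant. Runge--Kutta methods for third order weak approximation of SDEs with multidimensional additive noise. \emph{BIT} 50, 2010.
\bibitem{KW} R. Kruse and Y. Wu. Error analysis of randomized Runge--Kutta methods for differential equations with time-irregular coefficients. \emph{Comput. Methods Appl. Math.} 17, 2017.
\bibitem{Ku} S. Kusuoka. Approximation of expectation of diffusion process and mathematical finance. \emph{Adv. Stud. Pure Math.} 31, 2001.
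\bibitem{LV} T. Lyons and N. Victoir. Cubature on Wiener space. \emph{Proc. R. Soc. Lond. A} 460, 2004.
\bibitem{NY} A. Nemirovsky and D. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{NN} M. Ninomiya and S. Ninomiya. A new weak approximation scheme of stochastic differential equations and the Runge--Kutta method. arXiv:0709.2434.
\bibitem{NV} S. Ninomiya and N. Victoir. Weak approximation of stochastic differential equations and application to derivative pricing. \emph{Appl. Math. Finance} 15, 2008.
\bibitem{Pa} G. Pag\`es. Multi-step Richardson--Romberg extrapolation: remarks on variance control and complexity. \emph{Monte Carlo Methods Appl.} 13, 2007.
\bibitem{Qu} M. H. Quenouille. Notes on bias in estimation. \emph{Biometrika} 43, 1956.
\bibitem{Rey} C. Rey. Arbitrary order total variation convergence of Markov semigroups using random grids. arXiv:2103.05701.
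\bibitem{Ro} A. R\"o\ss ler. Second order Runge--Kutta methods for It\^o stochastic differential equations. \emph{SIAM J. Numer. Anal.} 47, 2009.
\bibitem{St} G. Stengle. Numerical methods for systems with measurable coefficients. \emph{Appl. Math. Lett.} 3, 1990.
\bibitem{TT} D. Talay and L. Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8, 1990.
\bibitem{WS} B. Woodworth and N. Srebro. Tight complexity bounds for optimizing composite objectives. \emph{Advances in Neural Information Processing Systems} 29, 2016.
\end{thebibliography}

\end{document}
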